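\documentclass[]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}
\usepackage{titlesec}

\titleformat{\subsection}{\normalfont\scshape\filcenter}{\thesubsection}{1em}{}

\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{THM}{Theorem}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\FH}{\mathrm{FH}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\aff}{aff}

\numberwithin{equation}{section}

\title{Optimal Bounds in the Finiteness Principle\\ for Smooth Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E\subset\R^n$ and $f:E\to\R$. Suppose that on every subset of $E$ with at most $k^\#(n)$ points, $f$ agrees with an $\eta$-strongly convex function whose gradient is $M$-Lipschitz. We prove that $f$ has an $\eta/2$-strongly convex extension $F$ with
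\[
\Lip(\nabla F)\le C(n)\,M\,(M/\eta)^{1-2^{1-n}},
\]
and that this bound is optimal in every dimension, however large $k^\#$ is taken. The previous bound, due to M. Drake, was $C(n)M^2/\eta$. Drake conjectured that $C(n)M$ suffices, and proved this for $n=1$. Our lower bound disproves the conjecture for every $n\ge2$, and shows that in these dimensions there is no Finiteness Principle for convex $C^{1,1}$ functions.
\end{abstract}

\section{Introduction}

We write $C^{1,1}_c(\R^n)$ for the class of convex functions on $\R^n$ that have a Lipschitz gradient. For $\eta\ge0$, we call $F$ \emph{$\eta$-strongly convex} when $F-\frac\eta2|\cdot|^2$ is convex. Let $E\subset\R^n$ and $f:E\to\R$. How well can $f$ be extended within $C^{1,1}_c(\R^n)$, if all we know is that its restrictions to small subsets of $E$ extend well? We say that $f$ satisfies the \emph{Finiteness Hypothesis} $\FH(k,\eta,M)$ if
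\begin{quote}
each $S\subset E$ with $\#S\le k$ admits an $\eta$-strongly convex $F^S\in C^{1,1}_c(\R^n)$ with $F^S|_S=f|_S$ and $\Lip(\nabla F^S)\le M$.
\end{quote}

Marjorie Drake \cite[Theorem 1]{Dr} proved that for compact $E$, $M>\eta>0$ and $k=k(n)$ large, this hypothesis gives an $\eta/p^2$-strongly convex extension $F$ with $\Lip(\nabla F)\le Cq^2M^2/\eta$. Here $p,q\in(1,\infty)$ are any conjugate exponents. Drake conjectured that the bound can be lowered to $C(n,p,q)M$. We determine the correct bound. It is governed by the exponent
\[
\alpha_n:=1-2^{1-n}\qquad(\alpha_1=0,\ \alpha_2=\tfrac12,\ \alpha_3=\tfrac34,\ \dots).
\]

\begin{THM}\label{upper}
For each $n\ge1$ there are $k^\#\in\N$ and $C>0$, depending only on $n$, with the following property. Let $E\subset\R^n$ be any set, let $0\le\eta'<\eta\le M$, and let $f:E\to\R$ satisfy $\FH(k^\#,\eta,M)$. Then $f$ has an $\eta'$-strongly convex extension $F\in C^{1,1}_c(\R^n)$ with
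\[
\Lip(\nabla F)\le CM\Big(\frac{M}{\eta-\eta'}\Big)^{\alpha_n}.
\]
\end{THM}

The choice $\eta'=\eta/p$ gives the bound $CM(qM/\eta)^{\alpha_n}$. This improves Drake's theorem in the power of $M/\eta$, in the power of $q$, and in the convexity of the extension. Our second result is the matching lower bound.

\begin{THM}\label{lower}
For each $n\ge1$ there is $c>0$, depending only on $n$, with the following property. For all $k\in\N$ and $0\le\eta'<\eta\le M/2$, there are a finite set $E\subset\R^n$ and $f:E\to\R$ satisfying $\FH(k,\eta,M)$, such that every $\eta'$-strongly convex extension $F\in C^{1,1}_c(\R^n)$ of $f$ has
\[
\Lip(\nabla F)\ge cM\Big(\frac{M}{\eta-\eta'}\Big)^{\alpha_n}.
\]
\end{THM}

Taking $\eta'=0$ and $\eta/M\to0$, we see that Drake's conjecture is false for every $n\ge2$. At the endpoint $\eta'=\eta$, which includes the case $\eta=0$ of plain convexity, an extension need not exist at all.

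\begin{THM}\label{none}
Let $n\ge2$, $k\in\N$ and $0\le\eta<M$. There are a compact set $E\subset\R^n$ and $f:E\to\R$ satisfying $\FH(k,\eta,M)$, such that $f$ has no $\eta$-strongly convex extension in $C^{1,1}_c(\R^n)$.
\end{THM}

\begin{remark}
Our proof of Theorem \ref{upper} gives $k^\#=(n+2)^{2^{n+2}+6n+4}$, and we have not tried to minimize this number. Since $c$ in Theorem \ref{lower} is independent of $k$, a larger $k^\#$ can improve only the constant $C$. The case $n=1$ of Theorem \ref{upper} is not new. By \cite[Theorem 2]{Dr}, for compact $E\subset\R$ and $0\le\eta<M$, the hypothesis $\FH(5,\eta,M)$ gives an $\eta$-strongly convex extension with $\Lip(F')\le5M$.
\end{remark}

Without the convexity constraint, subsets of bounded size do determine the best norm of an extension up to a constant factor. Such a statement is called a \emph{Finiteness Principle}. Pavel Shvartsman \cite{Sh} established one for $C^{1,1}(\R^n)$. Yuri Brudnyi and Shvartsman conjectured the analogue for higher smoothness (see \cite{BS}), and Charles Fefferman \cite{F} proved it for $C^{m-1,1}(\R^n)$. Fefferman, Arie Israel and Garving Luli \cite{FIL} showed that the principle survives when the values of the extension are confined to prescribed convex sets. Theorems \ref{lower} and \ref{none} show that for $n\ge2$ it does not survive the constraint that the extension be convex. To our knowledge, the bound in \cite{Dr} was the best previously known for $n\geq 2$.

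We use two known theorems. The first solves the convex extension problem when gradients are prescribed as well as values. Recall that if $F\in C^{1,1}_c(\R^n)$ and $\Lip(\nabla F)\le\Lambda$, then
\begin{equation}\label{coco}
F(y)-F(x)-\langle\nabla F(x),y-x\rangle\ge\frac1{2\Lambda}|\nabla F(x)-\nabla F(y)|^2\qquad(x,y\in\R^n);
\end{equation}
see \cite{AM} or \cite[Section 2.1]{Dr}. We need the converse only for finite sets, where it is also in \cite{THG}.

\begin{THM}[D. Azagra, E. Le Gruyer and C. Mudarra {\cite[Theorem 2.4]{ALM}}]\label{alm}
Let $E\subset\R^n$ be finite, $f:E\to\R$, $g:E\to\R^n$ and $\Lambda>0$. If
\[
f(y)-f(x)-\langle g_x,y-x\rangle\ge\frac1{2\Lambda}|g_x-g_y|^2\qquad(x,y\in E),
\]
then some $F\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F)\le\Lambda$ has $F=f$ and $\nabla F=g$ on $E$.
\end{THM}

The second is the finiteness principle for Lipschitz selection on an arbitrary metric space.

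\begin{THM}[C. Fefferman and P. Shvartsman {\cite[Theorem 1.1]{FS}}]\label{fs}
Let $(X,d)$ be a metric space, let $\Lambda>0$, and let $K(x)\subset\R^n$ be nonempty, compact and convex for each $x\in X$. Suppose that on each $S\subset X$ with $\#S\le2^n$ there is a $\Lambda$-Lipschitz map $g^S$ with $g^S_x\in K(x)$ for $x\in S$. Then there is a $\gamma\Lambda$-Lipschitz map $g$ on $X$ with $g_x\in K(x)$ for all $x$, where $\gamma$ depends only on $n$.
\end{THM}

Here is an informal outline of the proofs. Let $F$ be convex on $\R^2$ with $\Lip(\nabla F)\le M$. Then $|\partial_{12}F|^2\le M\partial_{11}F$, so along a horizontal unit segment $\partial_2F$ varies by at most $\int(M\partial_{11}F)^{1/2}$. A bounded number of sample points detects only the weaker bound $(M\int\partial_{11}F)^{1/2}$. The two differ greatly when $\partial_{11}F$ is concentrated on many short intervals. Each further dimension lets us repeat this effect once, and this produces the exponent $\alpha_n$.

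For the upper bound we follow Drake in choosing gradients by Lipschitz selection and then applying Theorem \ref{alm}. Drake selects with respect to the Euclidean metric; we use a path metric built from the data. As in \cite{F,FIL,FS}, we attach to each $x\in E$ nested convex sets $\Gamma_\ell(x)$ of candidate gradients, and we argue by induction on the number of directions in which these sets are large. The induction shows that the construction just described is the worst that can happen along a path. One difficulty remains: the metric depends on how much room the gradients have, and that room depends in turn on the metric. We resolve this by choosing a lengthscale on $E$ as the maximal solution of a nonlinear system of inequalities.

Section \ref{sec:tech} introduces the sets $\Gamma_\ell(x)$ and proves the estimates along paths. Section \ref{sec:upper} proves Theorem \ref{upper}. Section \ref{sec:lower}, which can be read independently, proves Theorems \ref{lower} and \ref{none}.

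\subsection{Notation}

Balls $B(p,r)\subset\R^n$ are closed and Euclidean, and $B_r:=B(0,r)$. The affine hull of $K$ is $\aff K$. An \emph{$m$-disc} of radius $r$ is a ball of radius $r$ in an $m$-dimensional affine subspace. An $m$-simplex is \emph{$r$-thick} if it contains an $m$-disc of radius $r$. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $n$ and may change from line to line.

Given $f:E\to\R$, we put
\[
D_{xy}(p):=f(y)-f(x)-\langle p,y-x\rangle\qquad(x,y\in E,\ p\in\R^n).
\]
This is an affine function of $p$, and
\begin{equation}\label{ident}
D_{xy}(p)+D_{yx}(q)=\langle q-p,y-x\rangle,\qquad D_{xz}(p)=D_{xy}(p)+D_{yz}(p).
\end{equation}

We use two classical facts about convex sets. Helly's Theorem says that a finite family of convex subsets of $\R^n$ has a common point if any $n+1$ or fewer of them do. Minkowski's inequality for the centroid (see \cite{BF}) says that if $K\subset\R^n$ is a convex body with centroid $\bar p$, and $h$ is affine and nonnegative on $K$, then
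\begin{equation}\label{centroid}
h(\bar p)\ge\frac1{n+1}\max_Kh.
\end{equation}

\section{Technical Tools}\label{sec:tech}

Set $\ell^*:=2^{n+2}+6n+3$ and $k^\#:=(n+2)^{\ell^*+1}$. In this section and in Sections \ref{sec:scale}--\ref{sec:select} we assume that
\begin{equation}\label{standing}
n\ge2,\quad E\subset\R^n\text{ is finite},\quad0<\eta\le\tfrac14,\quad f\text{ satisfies }\FH(k^\#,2\eta,\tfrac12).
\end{equation}

\subsection{Convex Sets of Candidate Gradients}

Fix the functions $F^S$ of the Finiteness Hypothesis, and fix $R$ larger than all of the finitely many numbers $|\nabla F^S(x)|$, $x\in S$. Call $g:S\to B_R$ \emph{admissible} on $S\subset E$ if
\[
D_{xy}(g_x)\ge\max\Big\{\frac\eta2|x-y|^2,\ \frac12|g_x-g_y|^2\Big\}\qquad(x,y\in S).
\]
The admissible maps on $S$ form a compact convex set. For $x\in E$ and $0\le\ell\le\ell^*$, define
\[
\Gamma(x,S):=\{g_x:g\text{ is admissible on }S\cup\{x\}\},\qquad
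\Gamma_\ell(x):=\bigcap_{\substack{S\subset E\\ \#S\le(n+2)^\ell}}\Gamma(x,S).
\]
The next lemma is a version of a standard argument from \cite{F,FIL}.

\begin{lem}\label{gamma}
Let $x,y\in E$.
\begin{itemize}
\item[(a)] The sets $\Gamma_0(x)\supset\dots\supset\Gamma_{\ell^*}(x)$ are compact and convex, with nonempty interior.
\item[(b)] If $p\in\Gamma_0(x)$, then $D_{xy}(p)\ge\frac\eta2|x-y|^2$.
\item[(c)] If $\ell<\ell^*$ and $p\in\Gamma_{\ell+1}(x)$, there is $q\in\Gamma_\ell(y)$ with
\[
|p-q|^2\le2\min\{D_{xy}(p),D_{yx}(q)\}\qquad\text{and}\qquad|p-q|\le|x-y|.
\]
\end{itemize}
\end{lem}

\begin{proof}
Part (b) follows from the definition, as does all of (a) except the claim about interiors. Let $S_1,\dots,S_{n+1}$ have at most $(n+2)^\ell$ points each. Their union with one further point has at most $(n+2)^{\ell+1}$ points.

Let $S$ be their union with $\{x\}$. By \eqref{coco} and \eqref{standing}, $\nabla F^S|_S$ satisfies the admissibility inequalities strictly at distinct points. So $\nabla F^S(x)$ is interior to each $\Gamma(x,S_i)$. Helly's Theorem, applied to the interiors, gives (a).

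For (c), let $Q(S)$ be the convex set of values $g_y$ of admissible maps on $S\cup\{x,y\}$ with $g_x=p$. Since $p\in\Gamma(x,S_1\cup\dots\cup S_{n+1}\cup\{y\})$, the sets $Q(S_i)$ meet. By Helly's Theorem, some $q$ lies in every $Q(S)$ with $\#S\le(n+2)^\ell$. Then $q\in\Gamma_\ell(y)$, and the first inequality holds. By \eqref{ident} it implies $|p-q|^2\le\langle q-p,y-x\rangle$, which gives the second.
\end{proof}

From (b) and \eqref{ident} we also get
\begin{equation}\label{gapdist}
D_{xy}(p)\le|x-y|\,\dist(p,\Gamma_0(y))\qquad(x,y\in E,\ p\in\R^n).
\end{equation}

\subsection{Estimates Along Chains}

For $0\le m\le n-1$ put $\lambda_m:=\eta^{-(1-2^{m+1-n})/2}$. Then
\begin{equation}\label{lambda}
1=\lambda_{n-1}\le\dots\le\lambda_0,\qquad\lambda_{m-1}^2=\eta^{-1/2}\lambda_m,\qquad\lambda_0^2=\eta^{-\alpha_n}.
\end{equation}

A \emph{chain of level $\ell_0\ge0$ with center $p_0\in\R^n$} consists of points $z_0,\dots,z_N\in E$, \emph{radii} $0<L_0\le\dots\le L_N$, and \emph{steps} $\rho_1,\dots,\rho_N>0$, such that for $1\le i\le N$,
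\begin{gather}
|z_i-z_{i-1}|\le\eta^{-1/2}\rho_i,\label{ch1}\\
\dist(p,\Gamma_j(z_i))\le\rho_i\Big(1+\frac{|p-p_0|}{L_{i-1}}\Big)\qquad\big(\ell_0\le j<\ell^*,\ p\in\Gamma_{j+1}(z_{i-1})\big).\label{ch2}
\end{gather}
We allow $N=0$. We write $\rho(i,j):=\rho_{i+1}+\dots+\rho_j$ and $\rho:=\rho(0,N)$. Consecutive points of a chain again form a chain with the same level and center.

Using \eqref{ch2} repeatedly would lose one level at each step. The next two lemmas lose a bounded number of levels, whatever the value of $N$. Both concern a chain of level $\ell_0$ with center $p_0$. In both, $A\ge1$ is a parameter, and $c,C$ depend only on $n$ and $A$.

\begin{lem}\label{plane}
Let $1\le m\le n-1$ and $\ell_0+3(n-m)+1\le\ell\le\ell^*$. Suppose that for each $0\le i\le N$ we have $\lambda_m\rho(0,i)\le cL_i$, and that $\Gamma_\ell(z_i)\cap B(p_0,AL_i)$ contains an $(L_i/A)$-thick $m$-simplex $\Delta_i$. Suppose also that $p_0\in\Delta_0$. Then:
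\begin{itemize}
\item[(i)] for some $i$, both $\dist(p_0,\aff\Delta_i)\le C\lambda_m\rho$ and $\Delta_i\subset\Gamma_{\ell-3}(z_N)+B_{C\lambda_m\rho}$;
\item[(ii)] $D_{z_0z_N}(p_0)\le C\lambda_{m-1}^2\rho^2$.
\end{itemize}
Conclusion (ii) does not require the existence of $\Delta_N$.
\end{lem}

\begin{lem}\label{disc}
Let $2\le m\le n$ and $\ell_0+3(n-m)+2\le\ell\le\ell^*$. Suppose that $K:=\Gamma_\ell(z_0)\cap B(p_0,AL_0)$ contains an $m$-disc of radius $r\in(0,L_0]$, and that $\lambda_{m-1}\rho\le cr$. Then $D_{z_0z_N}\le C\lambda_{m-1}^2\rho^2$ on $K$.
\end{lem}

We prove these together, by downward induction on $m$. Lemma \ref{disc} for $m=n$ is proved directly. Lemma \ref{plane} for $m$ uses Lemma \ref{disc} for $m+1$, and Lemma \ref{disc} for $m<n$ uses Lemma \ref{plane} for $m$.

\begin{proof}[Proof of Lemma \ref{disc}]
Given $p\in K$, let $p_1$ be the midpoint of $p$ and the center of the disc. Then $K$ contains an $m$-disc of radius $r/2$ centered at $p_1$. Since $D_{z_0z_N}$ is affine and nonnegative on $K$, we have $D_{z_0z_N}(p)\le2D_{z_0z_N}(p_1)$. For all $p'\in\R^n$ and all $i$,
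\[
1+\frac{|p'-p_0|}{L_i}\le(1+A)\Big(1+\frac{|p'-p_1|}{r/2}\Big).
\]
So the same points form a chain with center $p_1$, radii $r/2$ and steps $(1+A)\rho_i$. After renaming, we may assume that all radii equal $r$ and that $\Gamma_\ell(z_0)$ contains an $m$-disc of radius $r$ centered at $p_0$. It remains to bound $D_{z_0z_N}(p_0)$.

Let $m=n$. Suppose that some $z_i$ differs from $z_0$, and take the first such $i$. Since $D_{z_0z_i}\ge0$ on $B(p_0,r)$, inequalities \eqref{gapdist} and \eqref{ch2} give
\[
r|z_i-z_0|\le D_{z_0z_i}(p_0)\le\rho_i|z_i-z_0|.
\]
This is impossible if $c<1$. Hence $z_N=z_0$ and $D_{z_0z_N}=0$.

Let $m<n$, and let $C_1$ be the constant in Lemma \ref{plane}(ii) for the parameter $2n$. We show by induction on $N$ that $D_{z_0z_N}(p_0)\le C_1\lambda_{m-1}^2\rho^2$. This is trivial for $N=0$. Let $\Delta_0$ be a regular $m$-simplex inscribed in the disc; it is $(r/m)$-thick and contains $p_0$. For $0<i<N$, the induction hypothesis gives $D_{z_0z_i}(p_0)\le C_1c^2r^2$. As $D_{z_0z_i}$ is affine and nonnegative on the disc, it is at most $2C_1c^2r^2$ there. By Lemma \ref{gamma}(c), each vertex of $\Delta_0$ is within $2C_1^{1/2}cr$ of a point of $\Gamma_{\ell-1}(z_i)$. If $c$ is small, these points span an $(r/2n)$-thick $m$-simplex $\Delta_i\subset B(p_0,2r)$. Also $\lambda_m\rho\le cr$. So for small $c$, Lemma \ref{plane}(ii) applies with $\ell-1$ in place of $\ell$, and it completes the induction.
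\end{proof}

\begin{proof}[Proof of Lemma \ref{plane}]
Put
\begin{gather*}
K_i:=\Gamma_{\ell-2}(z_i)\cap B(p_0,(A+1)L_i),\\
w_i:=\max_{p\in K_i}\dist(p,\aff\Delta_i),\qquad\phi_i:=\dist(p_0,\aff\Delta_i).
\end{gather*}
Then $\phi_0=0$ and $0<w_i\le CL_i$. The convex hull of $\Delta_i$ and a point attaining $w_i$ contains an $(m+1)$-disc of radius $w_i/C\le L_i$, because $\Delta_i$ is $(L_i/A)$-thick and $\diam K_i\le CL_i$. For the same reason, the point of $\aff\Delta_i$ nearest to $p_0$ can be written in terms of the vertices $v_a$ of $\Delta_i$ as
\begin{equation}\label{bary}
\sum_{a=0}^mt_av_a,\qquad\text{with}\quad\sum t_a=1,\quad\sum|t_a|\le C.
\end{equation}

Apply Lemma \ref{disc}, with $m+1$, $\ell-2$ and $A+1$, to the chain $z_i,\dots,z_j$. It gives $\varepsilon=\varepsilon(n,A)>0$ such that if $\lambda_m\rho(i,j)\le\varepsilon w_i$, then $D_{z_iz_j}\le C\lambda_m^2\rho(i,j)^2$ on $K_i$. In that case Lemma \ref{gamma}(c) yields
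\begin{equation}\label{jump}
K_i\subset\Gamma_{\ell-3}(z_j)+B_{C\lambda_m\rho(i,j)},\qquad
\Delta_i\subset\Gamma_{\ell-1}(z_j)+B_{C\lambda_m\rho(i,j)}.
\end{equation}

Call $i$ \emph{terminal} if $\lambda_m\rho(i,N)\le\varepsilon w_i$; in particular $N$ is terminal. If $i$ is not terminal, let $i^+>i$ be the first index with
\begin{equation}\label{pay}
\lambda_m\rho(i,i^+)>\varepsilon w_i.
\end{equation}
Let $p\in\Delta_i$ and $j=i^+-1$. By \eqref{jump} there is $q\in\Gamma_{\ell-1}(z_j)$ with $|q-p|\le C\lambda_m\rho(i,j)$, and this is at most $L_j$ if $c$ is small. Thus $|q-p_0|\le(A+1)L_j$, and \eqref{ch2} gives $q'\in\Gamma_{\ell-2}(z_{i^+})$ with $|q'-q|\le(A+2)\rho_{i^+}$. For small $c$ we get $|q'-p|\le C\lambda_m\rho(i,i^+)\le L_{i^+}$, so $q'\in K_{i^+}$. We have shown that
\begin{equation}\label{next}
\Delta_i\subset K_{i^+}+B_{C\lambda_m\rho(i,i^+)}.
\end{equation}
Replace each vertex in \eqref{bary} by a nearest point of $K_{i^+}$. These points are within $w_{i^+}$ of $\aff\Delta_{i^+}$, so
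\begin{equation}\label{phi}
\phi_{i^+}\le\phi_i+C\lambda_m\rho(i,i^+)+Cw_{i^+}.
\end{equation}

Set $i_0=0$ and $i_{s+1}=i_s^+$, and stop at the first terminal index $i_t$. If $t=0$, then (i) holds with $i=0$ by \eqref{jump}. If $t\ge1$, take $i=i_{t-1}$. The indices $i_1,\dots,i_{t-1}$ are not terminal, so \eqref{pay} bounds the sum of the corresponding widths $w_{i_s}$ by $\lambda_m\rho/\varepsilon$. Summing \eqref{phi} gives $\phi_i\le C\lambda_m\rho$. The inclusion in (i) follows from \eqref{next} and from \eqref{jump} for the pair $(i_t,N)$.

To prove (ii), fix $j<N$ and apply (i) to $z_0,\dots,z_j$. With \eqref{bary}, this gives points $q_a\in\Gamma_{\ell-3}(z_j)$ such that
\[
\Big|p_0-\sum t_aq_a\Big|\le C\lambda_m\rho,\qquad|q_a-p_0|\le AL_j+C\lambda_m\rho(0,j)\le(A+1)L_j.
\]
Since $\ell-4\ge\ell_0$, inequalities \eqref{gapdist} and \eqref{ch2} give
\[
0\le D_{z_jz_{j+1}}(q_a)\le(A+2)\rho_{j+1}|z_{j+1}-z_j|.
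\]
The function $D_{z_jz_{j+1}}$ is affine, with gradient of length $|z_{j+1}-z_j|$. Hence, by \eqref{ch1},
\[
D_{z_jz_{j+1}}(p_0)\le C\lambda_m\rho\,|z_{j+1}-z_j|\le C\eta^{-1/2}\lambda_m\rho\,\rho_{j+1}.
\]
Sum over $j$, and use \eqref{ident} and \eqref{lambda}. The simplex $\Delta_N$ was not used.
\end{proof}

\section{The Upper Bound (Theorem \ref{upper})}\label{sec:upper}

The main step is the following normalized statement for finite sets.

\begin{THM}\label{finite}
Under the assumptions \eqref{standing}, $f$ has an extension $F\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F)\le C\eta^{-\alpha_n}$.
\end{THM}

We work with the levels
\[
\ell_1:=2^n,\qquad\ell_2:=\ell_1+3n+3\cdot2^n,\qquad\ell_3:=\ell_2+3n,
\]
so that $\ell^*=\ell_3+3$. For each $x\in E$, fix $b_x\in\Gamma_{\ell^*}(x)$ and put $r(x):=\diam\Gamma_{\ell_3}(x)>0$.

\subsection{Choice of a Lengthscale}\label{sec:scale}

Let $H\ge2$ be a constant, which will be fixed in Lemma \ref{growth}. For a function $L:E\to(0,\infty)$ and $x,y\in E$, define
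\begin{gather*}
\sigma_L(x,y):=\max_{p\in\Gamma_{\ell_2}(x)}\frac{D_{xy}(p)}{1+|p-b_x|/L(x)},\\
\mu_L(x,y):=\min\{\sigma_L(x,y),\sigma_L(y,x)\}^{1/2},\qquad\omega_L:=H\lambda_0\mu_L.
\end{gather*}
These quantities are nondecreasing in $L$. Taking $p=b_x$ in the maximum shows that
\begin{equation}\label{mulow}
\mu_L(x,y)\ge(\eta/2)^{1/2}|x-y|.
\end{equation}

\begin{lem}\label{scale}
There is a function $L$ on $E$ such that
\begin{equation}\label{Lprop}
0<L(x)\le r(x),\qquad L(y)\le L(x)+\omega_L(x,y)\qquad(x,y\in E),
\end{equation}
and such that for each $x\in E$ there are distinct points $z_0,\dots,z_N=x$ of $E$ with $L(z_0)=r(z_0)$ and $L(z_i)=L(z_{i-1})+\omega_L(z_{i-1},z_i)$ for $1\le i\le N$.
\end{lem}

\begin{proof}
The constant function $\min_Er$ satisfies \eqref{Lprop}. By monotonicity, so does the pointwise supremum $L$ of all solutions of \eqref{Lprop}. Suppose that $L(y)<r(y)$. Then $L(y)=L(x)+\omega_L(x,y)$ for some $x\ne y$, since otherwise we could slightly increase $L(y)$ and preserve \eqref{Lprop}. By \eqref{mulow}, $L(x)<L(y)$. Repeating this step, we reach a point where $L=r$, because $E$ is finite.
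\end{proof}

We fix this $L$ and write $\sigma,\mu,\omega$ without the subscript. Let $\ell_2\le j<\ell^*$ and $p\in\Gamma_{j+1}(x)$, and let $q\in\Gamma_j(y)$ be given by Lemma \ref{gamma}(c). By the definition of $\mu$,
\begin{equation}\label{edge}
|p-q|^2\le2\mu(x,y)^2\max\Big\{1+\frac{|p-b_x|}{L(x)},\ 1+\frac{|q-b_y|}{L(y)}\Big\}.
\end{equation}
Exchanging $x$ and $y$ and taking $p=b_y$, we find that for $\ell_2\le j<\ell^*$,
\begin{equation}\label{baseedge}
\diam\Gamma_j(x)\le16L(x)\quad\Longrightarrow\quad|b_x-b_y|\le16L(x)+6\mu(x,y).
\end{equation}

\begin{lem}\label{growth}
The following holds if $H=H(n)$ is large enough. Let $z_0,\dots,z_N\in E$, with consecutive points distinct, and let $0<L_0\le\dots\le L_N$ satisfy
\[
\tfrac12L_i\le L(z_i)\le2L_i,\qquad\sum_{s=1}^i\omega(z_{s-1},z_s)\le L_i\qquad(0\le i\le N).
\]
Suppose that $\diam\Gamma_j(z_0)\le3L_0$ for some $j\in\{\ell_3,\ell_3+1\}$. Then
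\begin{gather}
D_{z_0z_N}\le\tfrac12(L_N/100)^2\quad\text{on }\Gamma_{\ell_3}(z_0)\cap B(b_{z_0},3L_0),\label{gr1}\\
\Gamma_{j+1}(z_N)\subset\Gamma_j(z_0)+B_{L_N/100}.\label{gr2}
\end{gather}
\end{lem}

\begin{proof}
In this proof the constants $C$ do not depend on $H$. The set in \eqref{gr1} contains $\Gamma_j(z_0)$. So \eqref{gr1} implies \eqref{gr2}, by Lemma \ref{gamma}(c) with $x=z_N$ and $y=z_0$. We prove \eqref{gr1} by induction on $N$; the case $N=0$ is trivial.

Let $N\ge1$ and $p_0\in\Gamma_{\ell_3}(z_0)\cap B(b_{z_0},3L_0)$. Put $\mu_i:=\mu(z_{i-1},z_i)$, and note that $\mu_i\le L_i$. By \eqref{gr2} for the shorter sequences, $\Gamma_{j+1}(z_i)\subset B(b_{z_0},4L_i)$ for $i<N$. In particular $\diam\Gamma_{j+1}(z_{N-1})\le16L(z_{N-1})$, so \eqref{baseedge} gives $|b_{z_N}-b_{z_{N-1}}|\le CL_N$. Therefore
\begin{equation}\label{drift}
|b_{z_i}-p_0|\le CL_i\qquad(0\le i\le N).
\end{equation}

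We claim that the $z_i$ form a chain of level $\ell_2$ with center $p_0$, radii $L_i$ and steps $\rho_i=C\mu_i$. Condition \eqref{ch1} follows from \eqref{mulow}. For \eqref{ch2}, take $p,q$ as in \eqref{edge} with $x=z_{i-1}$ and $y=z_i$, and put $t:=1+|p-p_0|/L_{i-1}$. By \eqref{drift}, the maximum in \eqref{edge} is at most $Ct+2|p-q|/L_i$. Since $\mu_i\le L_i$,
\[
|p-q|^2\le C\mu_i^2t+4\mu_i|p-q|.
\]
Thus $|p-q|\le C\mu_it$, which proves the claim. For this chain,
\[
\lambda_1\rho(0,i)\le\lambda_0\rho(0,i)\le CL_i/H.
\]

Since $r(z_i)\ge L_i/2$, every point of $\Gamma_{\ell_3}(z_i)$ is an endpoint of a segment of length $L_i/4$ in $\Gamma_{\ell_3}(z_i)$. Let $\Delta_0$ be such a segment starting at $p_0$. For $i\ge1$, let $\Delta_i$ be one starting at $b_{z_i}$. By \eqref{drift}, Lemma \ref{plane} applies for large $H$, with $m=1$, $\ell=\ell_3$ and an absolute constant $A$. It gives
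\[
D_{z_0z_N}(p_0)\le C\lambda_0^2\rho^2\le CL_N^2/H^2,
\]
and \eqref{gr1} follows for large $H$.
\end{proof}

From now on $H$ is fixed. Apply \eqref{gr2} to the sequence in Lemma \ref{scale}, with $L_i=L(z_i)$ and $j=\ell_3$. We obtain
\begin{equation}\label{pinned}
\diam\Gamma_{\ell_3+1}(x)\le3L(x)\qquad(x\in E).
\end{equation}

\subsection{A Metric Adapted to the Data}

Define
\begin{gather*}
s(x,y):=\max_{p\in\Gamma_{\ell_1}(x)}D_{xy}(p),\\
\Omega(x,y):=\omega(x,y)+\lambda_1\min\{s(x,y),s(y,x)\}^{1/2}.
\end{gather*}
Let $d(x,y)$ be the minimum of $\sum\Omega(z_{i-1},z_i)$ over all sequences $x=z_0,\dots,z_N=y$ in $E$. A minimizing sequence of distinct points is a \emph{geodesic}. Put
\[
\beta:=\eta^{1/2}\lambda_0=\lambda_1/\lambda_0\le1.
\]
By \eqref{mulow} and \eqref{Lprop}, $d$ is a metric on $E$, and
\begin{equation}\label{dprop}
\beta|x-y|\le d(x,y)\le\Omega(x,y),\qquad|L(x)-L(y)|\le d(x,y).
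\end{equation}
For each $x\in E$, fix a segment $J_x\subset\Gamma_{\ell_3}(x)$ of length $L(x)/2$ with $b_x$ as an endpoint. Let $\bar b_x$ be its midpoint.

\begin{lem}\label{near}
Let $x,y\in E$.
\begin{itemize}
\item[(a)] If $d(x,y)\le L(x)/2$, then $J_x\subset\Gamma_{\ell_3-1}(y)+B_{L(x)/100}$ and $|b_x-b_y|\le4L(x)$.
\item[(b)] In all cases, $|b_x-b_y|\le C\big(L(x)+d(x,y)\big)$.
\end{itemize}
\end{lem}

\begin{proof}
Let $z_0,\dots,z_N$ be a geodesic from $x$ to $y$. In case (a), \eqref{pinned} and \eqref{dprop} let us apply Lemma \ref{growth} with $L_i=L(x)$ and $j=\ell_3+1$. The first assertion follows from \eqref{gr1} and Lemma \ref{gamma}(c), and the second from \eqref{gr2}.

For (b), suppose that $d(z_i,y)>L(z_i)/2$, and let $i^+>i$ be the first index with $d(z_i,z_{i^+})>L(z_i)/2$. Apply (a) to the pair $(z_i,z_{i^+-1})$, and apply \eqref{baseedge} and \eqref{pinned} to the pair $(z_{i^+-1},z_{i^+})$. Since $L(z_{i^+-1})\le\frac32L(z_i)$, this gives
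\[
|b_{z_i}-b_{z_{i^+}}|\le CL(z_i)+6d(z_{i^+-1},z_{i^+})\le Cd(z_i,z_{i^+}).
\]
Start at $i=0$ and pass from $i$ to $i^+$ until $d(z_i,y)\le L(z_i)/2$. These moves contribute at most $Cd(x,y)$ in total. At the last index, (a) gives $|b_{z_i}-b_y|\le4L(z_i)\le4(L(x)+d(x,y))$.
\end{proof}

\begin{lem}\label{transport}
There are $c_0\in(0,\frac14]$ and $C_0>0$, depending only on $n$, with the following property. Let $x,y,y'\in E$ satisfy $d(x,y)\le c_0L(x)$ and $d(y,y')\le c_0L(x)$. Let $\ell_1+3n\le j\le\ell_2$, and let $p\in\Gamma_j(y)$ satisfy $|p-\bar b_x|\le L(x)/20$. Then
\[
\dist(p,\Gamma_{j-3}(y'))\le C_0\,d(y,y').
\]
\end{lem}

\begin{proof}
Let $z_0,\dots,z_N$ be a geodesic from $y$ to $y'$. By Lemma \ref{gamma}(b) and (c), it is a chain of level $\ell_1$ with center $p$, radii $L(x)$ and steps
\[
\rho_i:=\big(2\min\{s(z_{i-1},z_i),s(z_i,z_{i-1})\}\big)^{1/2}.
\]
Moreover $\lambda_1\rho\le\sqrt2\,d(y,y')\le\sqrt2\,c_0L(x)$.

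Each $z_i$ has $d(x,z_i)\le L(x)/2$. By Lemma \ref{near}(a), $\Gamma_j(z_i)$ contains a segment $\Delta_i$ whose endpoints are within $L(x)/100$ of those of $J_x$. Its half-length is at least $0.24L(x)$, and its midpoint is within $0.06L(x)$ of $p$. Hence
\begin{equation}\label{foot}
\dist(p,\Delta_i)=\dist(p,\aff\Delta_i).
\end{equation}
Replace $\Delta_0$ by the segment from $p$ to one of the endpoints of $\Delta_0$. The new segment has length at least $L(x)/6$, and \eqref{foot} still holds. For small $c_0$, Lemma \ref{plane}(i) applies with $m=1$, $\ell=j$ and $A=12$. Together with \eqref{foot}, it gives $\dist(p,\Gamma_{j-3}(y'))\le C\lambda_1\rho$.
\end{proof}

\subsection{Selection of the Gradients}\label{sec:select}

\begin{lem}\label{local}
Let $S\subset E$ with $\#S\le2^n$, and let $z\in S$. There are $g_y\in\Gamma_0(y)$, for $y\in S$, such that
\begin{align}
|g_y-g_{y'}|&\le Cd(y,y')&&(y,y'\in S),\label{loc1}\\
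D_{zy}(g_z)&\ge c\big(\sigma(z,y)+\beta s(z,y)\big)&&(y\in E).\label{loc2}
\end{align}
\end{lem}

\begin{proof}
List $S$ as $y_1=z,y_2,\dots$, each time choosing a remaining point that is $d$-nearest to the set of points already listed. Join each new point to a nearest earlier point, its \emph{parent}. This produces a minimum spanning tree of $(S,d)$, so no edge on the tree path from $y$ to $y'$ is longer than $d(y,y')$. It therefore suffices to prove \eqref{loc1} on edges. We build $g$ from two maps $u$ and $v$.

Let $\bar p$ be the centroid of the convex body $G:=\Gamma_{\ell_2}(z)\cap B(b_z,L(z))$. If $p\in\Gamma_{\ell_2}(z)$ and $t=1+|p-b_z|/L(z)$, then $p':=b_z+(p-b_z)/t$ lies in $G$, and $D_{zy}(p')\ge D_{zy}(p)/t$. So $\max_GD_{zy}\ge\sigma(z,y)$, and by \eqref{centroid},
\begin{equation}\label{cent1}
D_{zy}(\bar p)\ge\frac{\sigma(z,y)}{n+1}\qquad(y\in E).
\end{equation}

Put $c_1:=2^{-n}\min\{c_0,1/(40C_0)\}$. We define a vector $u_y$ and an \emph{anchor} $o(y)\in S$ recursively, so that for $y=y_i$ and $o=o(y)$,
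\begin{equation}\label{inv}
\begin{gathered}
u_y\in\Gamma_{\ell_2-3(i-1)}(y),\qquad d(o,y)\le(i-1)c_1L(o),\\
|u_y-\bar b_o|\le\Big(\frac1{40}+(i-1)C_0c_1\Big)L(o).
\end{gathered}
\end{equation}
In particular, $d(o,y)\le c_0L(o)$ and $|u_y-\bar b_o|\le L(o)/20$. To begin, set $o(z):=z$ and $u_z:=\frac{99}{100}\bar b_z+\frac1{100}\bar p$. Now let $y'=y_i$ have parent $y$, and write $o=o(y)$.

\underline{Case 1:} $d(y,y')\le c_1L(o)$. Set $o(y'):=o$. Lemma \ref{transport}, with $x=o$, $p=u_y$ and $j=\ell_2-3(i-2)$, gives $u_{y'}\in\Gamma_{j-3}(y')$ with $|u_{y'}-u_y|\le C_0d(y,y')$. Then \eqref{inv} holds for $y'$.

\underline{Case 2:} $d(y,y')>c_1L(o)$. Set $o(y'):=y'$ and $u_{y'}:=\bar b_{y'}$, so that \eqref{inv} holds for $y'$. By \eqref{inv} for $y$ and \eqref{dprop}, each of $L(o)$, $d(o,y')$ and $L(y')$ is at most $Cd(y,y')$. Lemma \ref{near}(b) then gives
\[
|u_y-u_{y'}|\le L(o)+|b_o-b_{y'}|+L(y')\le Cd(y,y').
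\]

Next let $v_z$ be the centroid of $\Gamma_{\ell_1}(z)$. Use Lemma \ref{gamma}(c) along the tree to choose $v_{y_i}\in\Gamma_{\ell_1-i+1}(y_i)$. On each edge, $|v_y-v_{y'}|\le|y-y'|\le d(y,y')/\beta$. By \eqref{centroid}, $D_{zy}(v_z)\ge s(z,y)/(n+1)$ for all $y\in E$.

The map $g:=(1-\frac\beta2)u+\frac\beta2v$ has $g_y\in\Gamma_0(y)$ and satisfies \eqref{loc1}. Since $D_{zy}\ge0$ on $\Gamma_0(z)$,
\[
D_{zy}(g_z)\ge\frac1{200}D_{zy}(\bar p)+\frac\beta2D_{zy}(v_z).
\]
With \eqref{cent1}, this proves \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
With $c$ as in \eqref{loc2}, define the compact convex sets
\[
K(x):=\big\{p\in\Gamma_0(x):D_{xy}(p)\ge2^{-n}c\big(\sigma(x,y)+\beta s(x,y)\big)\text{ for all }y\in E\big\}.
\]
Let $S\subset E$ with $1\le\#S\le2^n$, and average the maps of Lemma \ref{local} over $z\in S$. The average is $C$-Lipschitz for $d$. Its value at each $x\in S$ lies in $K(x)$, because $D_{xy}$ is affine and nonnegative on $\Gamma_0(x)$. In particular, no $K(x)$ is empty.

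Theorem \ref{fs} now gives $g_x\in K(x)$, for all $x\in E$, with $|g_x-g_y|\le Cd(x,y)$. Since $d\le\Omega$, $\lambda_1=\beta\lambda_0$ and $\beta\le1$,
\[
|g_x-g_y|^2\le C\lambda_0^2\big(\sigma(x,y)+\beta^2s(x,y)\big)\le C\lambda_0^2D_{xy}(g_x)\qquad(x,y\in E).
\]
Apply Theorem \ref{alm}, and recall that $\lambda_0^2=\eta^{-\alpha_n}$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}

Suppose first that $E$ is finite. For $n=1$, apply \cite[Theorem 2]{Dr} with $\eta'$ in place of $\eta$. For $n\ge2$, the function $(f-\frac{\eta'}2|\cdot|^2)/(2M)$ satisfies $\FH(k^\#,2\tilde\eta,\frac12)$, where $\tilde\eta:=(\eta-\eta')/(4M)\le\frac14$. Let $\tilde F$ be its extension from Theorem \ref{finite}. Then $F:=2M\tilde F+\frac{\eta'}2|\cdot|^2$ has the required properties.

Now let $E$ be infinite. After a translation we may assume that $0\in E$. Put $h:=f-\frac{\eta'}2|\cdot|^2$ and $\Lambda:=CM(M/(\eta-\eta'))^{\alpha_n}$. By the finite case, on each finite subset of $E$ the function $h$ agrees with some $G\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla G)\le\Lambda$. Let $P$ be the orthogonal projection onto the span of $E$, and let $x_1,\dots,x_r\in E$ be a basis of that span. Replacing $G$ by $G\circ P$, we may require that $G=G\circ P$.

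Let $\mathcal G$ be the set of all $G\in C^{1,1}_c(\R^n)$ such that $\Lip(\nabla G)\le\Lambda$, $G=G\circ P$, and $G=h$ on $\{0,x_1,\dots,x_r\}$. Taylor's inequality bounds each $\langle\nabla G(0),x_i\rangle$, and hence $|\nabla G(0)|$, uniformly on $\mathcal G$. By the Arzel\`a--Ascoli Theorem, $\mathcal G$ is compact in $C^1_{loc}(\R^n)$. The closed sets $\{G\in\mathcal G:G(x)=h(x)\}$, $x\in E$, have the finite intersection property, so they have a common element $G$. The function $F:=G+\frac{\eta'}2|\cdot|^2$ is the required extension. \qed

\section{The Lower Bound (Theorems \ref{lower} and \ref{none})}\label{sec:lower}

\subsection{Construction of the Data}

Fix $n,k\ge1$ and $0<\tau\le1$. Put $N:=2k$ and $a_j:=\tau^{2^{-j}}$, so that $a_j\le1$ and $a_{j+1}^2=a_j$. With $e_1,\dots,e_n$ the standard basis, define
\begin{align*}
u_0&:=\tfrac12a_1e_1,& u_j&:=u_{j-1}+e_j&&(1\le j\le n),\\
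v_0&:=a_1e_1,& v_j&:=v_{j-1}+a_{j+1}e_{j+1}&&(1\le j\le n-1),\\
w_0&:=a_1e_1,& w_j&:=v_{j-1}+2a_{j+1}e_{j+1}&&(1\le j\le n-1).
\end{align*}
Order $\R^n$ coordinatewise. Let $Q_j^+:=\{x:x\ge u_j\}$ and $Q_j^-:=-Q_j^+$, so that $Q_j^\pm\subset Q_{j-1}^\pm$.

For $0\le j\le n-1$, put $\delta_j:=\langle w_j,u_j\rangle$ and $R_j(x):=\psi_j(\langle w_j,x\rangle)$, where
\[
\psi_j(t):=\begin{cases}0,&t\le-\delta_j,\\(t+\delta_j)^2/(4\delta_j),&|t|\le\delta_j,\\t,&t\ge\delta_j.\end{cases}
\]
Then $R_j=0$ on $Q_j^-$, and $R_j=\langle w_j,\cdot\rangle$ on $Q_j^+$. We have $|w_0|^2=2\delta_0$. For $j\ge1$,
\[
|w_j|^2=\sum_{i\le j}a_i^2+4a_j\le5\sum_{i\le j}a_i\le5\delta_j.
\]
Hence $|w_j|^2\psi_j''\le3$ almost everywhere, for all $j$.

For $0\le j\le n-1$ we define a finite set $E_j$ with $\{\pm u_j\}\subset E_j\subset\{-u_j\le x\le u_j\}$. We also define a function $f_j$ on $E_j\cup Q_j^-\cup Q_j^+$ such that
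\begin{equation}\label{ends}
f_j=0\text{ on }Q_j^-,\qquad f_j=\langle v_j,\cdot\rangle\text{ on }Q_j^+.
\end{equation}
Start with $E_0:=\{-u_0,0,u_0\}$ and $f_0:=R_0$. Given $E_{j-1}$ and $f_{j-1}$, with $1\le j\le n$, set
\[
P_j:=E_{j-1}\cup\{\pm(u_j-\tfrac12e_j),\ \pm u_j\}.
\]
The four new points lie in $Q_{j-1}^+\cup Q_{j-1}^-$, so $f_{j-1}$ is defined on $P_j$. If $j\le n-1$, we place $N$ small copies of $P_j$ end to end. For $1\le i\le N$, let
\[
m_i:=\frac{2i-1-N}{N}\,u_j,\qquad T_ix:=N(x-m_i),\qquad E_j:=\bigcup_{i=1}^NT_i^{-1}P_j.
\]
Since $T_ix=T_{i'}x+2(i'-i)u_j$,
\begin{equation}\label{order}
T_{i'}x\in P_j\quad\Longrightarrow\quad T_ix\in Q_j^+\text{ for }i<i',\quad T_ix\in Q_j^-\text{ for }i>i'.
\end{equation}
We may therefore define
\[
f_j(x):=N^{-2}\sum_{i=1}^Nf_{j-1}(T_ix)\qquad(x\in E_j),
\]
and define $f_j$ by \eqref{ends} on $Q_j^\pm$. The two definitions agree at $\pm u_j$, because $\sum m_i=0$ and $\langle v_{j-1},u_j\rangle=\langle v_j,u_j\rangle$.

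Our data are $E^\tau:=P_n$ and $f^\tau:=f_{n-1}$. Note that $f^\tau$ is also defined on $Q_{n-1}^\pm$.

\begin{lem}\label{small}
For each $S\subset E^\tau$ with $\#S\le k$, there is $F\in C^{1,1}_c(\R^n)$ with $\Lip(\nabla F)\le3n$ that agrees with $f^\tau$ on $S\cup Q_{n-1}^-\cup Q_{n-1}^+$.
\end{lem}

\begin{proof}
Let $\mathcal F_j$ be the set of functions that agree with $f_j$ on $Q_j^-\cup Q_j^+$ and have the form
\[
F(x)=\sum_{r=0}^jh_r(\langle w_r,x\rangle),
\]
where $h_r\in C^{1,1}_c(\R)$, $|w_r|^2h_r''\le3$, and $h_r''(t)=0$ for $|t|>\langle w_r,u_j\rangle$. Members of $\mathcal F_{n-1}$ are convex, with $3n$-Lipschitz gradient. So it suffices to show that for each $S\subset E_j$ with $\#S\le k$, some $F\in\mathcal F_j$ equals $f_j$ on $S$. For $j=0$, take $F=R_0$.

Let $j\ge1$. Choose a set $I$ of exactly $k$ indices with $S\subset\bigcup_{i\in I}T_i^{-1}P_j$. For $i\in I$, choose by induction $F_i\in\mathcal F_{j-1}$ equal to $f_{j-1}$ on $T_i(S)\cap E_{j-1}$. For the other $k$ indices, put $F_i:=R_j$. Define
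\[
F:=N^{-2}\sum_{i=1}^NF_i\circ T_i.
\]

Let $x\in S$. If $i\in I$, then $T_ix\in E_{j-1}\cup Q_{j-1}^-\cup Q_{j-1}^+$, so $F_i(T_ix)=f_{j-1}(T_ix)$. If $i\notin I$, then $T_ix\in Q_j^-\cup Q_j^+$ by \eqref{order}, and the $(j+1)$st coordinate of $T_ix$ vanishes. So again $F_i(T_ix)=f_{j-1}(T_ix)$. Thus $F=f_j$ on $S$.

Each $T_i$ maps $Q_j^\pm$ into itself. Hence $F=0$ on $Q_j^-$, while on $Q_j^+$,
\[
F(x)=\frac1N\sum_{i=1}^N\langle v_{j-1},x-m_i\rangle+\frac kN\cdot2a_{j+1}x_{j+1}=\langle v_j,x\rangle.
\]
Finally, fix $r$ and consider the summand of $N^{-2}F_i\circ T_i$ that depends on $t=\langle w_r,x\rangle$. Its second derivative in $t$ is at most $3/|w_r|^2$, and vanishes outside the interval
\[
|t-\langle w_r,m_i\rangle|\le\langle w_r,u_j\rangle/N.
\]
For $1\le i\le N$, these intervals have disjoint interiors and lie in $\{|t|\le\langle w_r,u_j\rangle\}$. Therefore $F\in\mathcal F_j$.
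\end{proof}

\begin{lem}\label{large}
Let $0\le\epsilon\le6n\tau$, and let $G\in C^{1,1}_c(\R^n)$ equal $f^\tau+\frac\epsilon2|\cdot|^2$ on $E^\tau$. Then $\Lip(\nabla G)\ge c\tau^{-\alpha_n}$, where $c$ depends only on $n$.
\end{lem}

\begin{proof}
The set $E^\tau$ consists of the endpoints and midpoints of the segments of a polygonal path from $-u_n$ to $u_n$. Call such a segment $[x-h,x+h]$ \emph{flat} if the second difference $f^\tau(x+h)-2f^\tau(x)+f^\tau(x-h)$ is $0$, and \emph{curved} if it is $|h|^2$.

We claim that every segment is flat or curved, that the flat ones have total length $2n$, and that the curved ones have total length $a_1$. To see this, follow the construction, using the same terms for each $f_j$. The set $E_0$ gives one curved segment of length $a_1$. Passing from $E_{j-1}$ to $P_j$ adds two flat segments of length $1$. Passing from $P_j$ to $E_j$ preserves the types and their total lengths: there are $N$ copies scaled by $1/N$, and by \eqref{order}, on the $i$th copy $f_j$ differs from $N^{-2}f_{j-1}\circ T_i$ by an affine function. This proves the claim.

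Let $\Lambda>0$ satisfy $\Lip(\nabla G)\le\Lambda$. The second difference of $G$ on a segment is $\theta|h|^2$, where $\theta=\epsilon$ for a flat segment and $\theta=1+\epsilon$ for a curved one. Adding \eqref{coco} for $y=x+h$ and $y=x-h$ gives
\[
\sum_\pm|\nabla G(x\pm h)-\nabla G(x)|^2\le2\Lambda\theta|h|^2,
\]
so $|\nabla G(x+h)-\nabla G(x-h)|\le2|h|(\Lambda\theta)^{1/2}$. Since $a_1=\tau^{1/2}$, summing along the path gives
\begin{equation}\label{var}
|\nabla G(u_n)-\nabla G(-u_n)|\le\Lambda^{1/2}\big(2n\epsilon^{1/2}+a_1(1+\epsilon)^{1/2}\big)\le C(\Lambda\tau)^{1/2}.
\end{equation}
On the other hand, $u_n=u_{n-1}+e_n$ and $|u_n|\ge|u_{n-1}|$. By convexity and \eqref{ends},
\begin{gather*}
\partial_nG(u_n)\ge G(u_n)-G(u_{n-1})\ge a_n,\\
\partial_nG(-u_n)\le G(-u_{n-1})-G(-u_n)\le0.
\end{gather*}
Comparing with \eqref{var}, we get $\Lambda\ge ca_n^2/\tau=c\tau^{-\alpha_n}$.
\end{proof}

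\subsection{Proof of Theorem \ref{lower}}

Take $\tau:=(\eta-\eta')/M$, $E:=E^\tau$ and $f:=\frac M{6n}f^\tau+\frac\eta2|\cdot|^2$. Since $M/2+\eta\le M$, Lemma \ref{small} shows that $f$ satisfies $\FH(k,\eta,M)$. Let $F\in C^{1,1}_c(\R^n)$ be an $\eta'$-strongly convex extension of $f$. Then $G:=\frac{6n}M(F-\frac{\eta'}2|\cdot|^2)$ satisfies the hypothesis of Lemma \ref{large} with $\epsilon=6n\tau$. Hence
\[
\Lip(\nabla F)\ge\frac M{6n}\Lip(\nabla G)\ge cM\tau^{-\alpha_n},
\]
as required. \qed

\subsection{Proof of Theorem \ref{none}}

It suffices to treat $\eta=0$ and $M=3n$, since we can then replace $f$ by $\frac{M-\eta}{3n}f+\frac\eta2|\cdot|^2$. For $i\ge1$, let $\tau_i:=16^{-i}$ and $U_ix:=2^ix+5\cdot\mathbf1$, where $\mathbf1=(1,\dots,1)$. Define
\[
E:=\{0\}\cup\bigcup_{i\ge1}U_i^{-1}E^{\tau_i},\qquad f:=\sum_{i\ge1}8^{-i}f^{\tau_i}\circ U_i.
\]
Each $E^\tau$ lies in $[-\frac32,\frac32]^n$, so $E$ is compact. If $x\in U_{i'}^{-1}E^{\tau_{i'}}$, then $U_ix\ge\frac32\mathbf1$ for $i<i'$, and $U_ix\le-\frac32\mathbf1$ for $i>i'$. Also $U_i0\ge\frac32\mathbf1$ for all $i$. By \eqref{ends}, $f$ is well defined on $E$, and on $U_i^{-1}E^{\tau_i}$ it equals $8^{-i}f^{\tau_i}\circ U_i+A_i$ for some affine function $A_i$.

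Let $S\subset E$ with $\#S\le k$. Let $F_i$ be given by Lemma \ref{small} for $\tau_i$ and the set $U_i(S)\cap E^{\tau_i}$. Each $F_i$ vanishes near $-2\cdot\mathbf1$ and has a $3n$-Lipschitz gradient, so the series $\sum8^{-i}F_i\circ U_i$ converges in $C^1_{loc}(\R^n)$. Its sum is convex, equals $f$ on $S$, and has a gradient with Lipschitz constant at most $3n\sum2^{-i}=3n$. Thus $f$ satisfies $\FH(k,0,3n)$.

Suppose that some $F\in C^{1,1}_c(\R^n)$ extends $f$. Then $8^i(F-A_i)\circ U_i^{-1}$ is a convex extension of $f^{\tau_i}|_{E^{\tau_i}}$. Since $\alpha_n\ge\frac12$ for $n\ge2$, Lemma \ref{large} with $\epsilon=0$ gives
\[
2^i\Lip(\nabla F)\ge c\tau_i^{-\alpha_n}\ge c\,4^i\qquad\text{for all }i\ge1.
\]
This is a contradiction. \qed

\end{document}
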